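\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand\thesubsection{\thesection\Alph{subsection}}

\def\g{\mathfrak g}
\def\U{\mathfrak U}
\def\C{\mathcal C}
\def\K{\mathcal K}
\def\I{\mathcal I}
\def\E{\mathsf E}
\def\F{\mathsf F}
\def\ui{\mathbf i}
\def\uj{\mathbf j}
\def\ua{\mathbf a}
\def\ub{\mathbf b}
\def\uc{\mathbf c}
\def\bfe{\mathbf e}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\oHom{\overline{\operatorname{Hom}}}
\def\symb{\operatorname{symb}}
\def\tr{\operatorname{tr}}

\title{Restriction of categorical representations to root subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
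\maketitle

\begin{abstract}
A categorical representation of a symmetrizable Kac--Moody algebra, over any field, induces on its whole homotopy category an action of each root subalgebra of Levi type. The KLR algebra of such a subalgebra is a subquotient of the ambient KLR algebra. We deduce both facts from a necessary and sufficient condition for a family of complexes of KLR modules to define a restriction. For subalgebras of finite type we prove that the Levi condition cannot be weakened.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra with weight lattice $X$. A \emph{$\pi$-system} is a set $\{\beta_j;\ j\in J\}$ of positive real roots such that no difference $\beta_j-\beta_k$ is a root. We often denote it by $J$. Suitable root vectors of weights $\pm\beta_j$ satisfy the relations of the Kac--Moody algebra $\g_J$ with Cartan matrix $a_{jk}=\langle\beta_j^\vee,\beta_k\rangle$. So each $\g$-module is a $\g_J$-module. The basic example is the inclusion $\widetilde{\mathfrak{sl}}_e\subset\widetilde{\mathfrak{sl}}_{e+1}$, where two adjacent simple roots are replaced by their sum. We study when categorical representations can be restricted in the same way.

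Fix a field $\Bbbk$. Let $\U$ be the Kac--Moody $2$-category of $\g$, for any choice of homogeneous parameters. A categorical representation of $\g$ means a $2$-representation of $\U$ on an idempotent complete additive category $\C=\bigoplus_{\mu\in X}\C_\mu$. Let $K^b(\U)$ be the bounded homotopy category of the graded Karoubi envelope of $\U$. Let $\U_J$ be the $2$-category of $\g_J$, with the same set of objects $X$. A \emph{restriction functor} is a graded $\Bbbk$-linear $2$-functor $\U_J\to K^b(\U)$ that is the identity on objects, for some choice of the parameters of $\U_J$.

Let $\theta\colon X\to\mathbb R$ be additive. A positive real root in $\ker\theta$ is \emph{$\theta$-simple} if it is not a sum of two or more positive roots in $\ker\theta$. We say that $J$ is \emph{of Levi type} if its elements are $\theta$-simple for a common $\theta$. Equivalently, no $\beta_j$ is a sum of two or more positive roots in the linear span of $J$. Such sets are the subsets of the sets of simple roots of the faces of \cite{MT}.

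\begin{thm}\label{thm:main}
Assume that each $\beta_j$ is $\theta$-simple.

$(a)$ There is a restriction functor $\U_J\to K^b(\U)$. Hence, for every categorical representation $\C$ of $\g$, the category $K^b(\C)$ is a categorical representation of $\g_J$. So is $D^b(\C)$ if $\C$ is abelian.

$(b)$ If $m\in\mathbb R$ and $\C_\mu=0$ whenever $\theta(\mu)<m$, then this action preserves $\bigoplus_{\theta(\mu)=m}\C_\mu$.
\end{thm}

There is a corresponding statement for KLR algebras. For $\nu=\sum n_jj\in\mathbb NJ$ put $\overline\nu=\sum n_j\beta_j$. Let $R_\nu(J)$ and $R_{\overline\nu}$ be the KLR algebras of $\g_J$ and $\g$. Call a word $\ui$ \emph{unordered} if $\theta$ is positive on the weight of some prefix of $\ui$. In Section \ref{subs:iso} we define an idempotent $\bfe\in R_{\overline\nu}$, and we put
$$
S_\nu=\bfe R_{\overline\nu}\bfe\Big/\sum_{\ui\text{ unordered}}\bfe R_{\overline\nu}e(\ui)R_{\overline\nu}\bfe .
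$$

\begin{thm}\label{thm:KLR}
If each $\beta_j$ is $\theta$-simple, then $R_\nu(J)\simeq S_\nu$ as graded algebras for all $\nu$. The parameters of $R_\nu(J)$ are those of Theorem \ref{thm:main}.
\end{thm}

Both theorems follow from a criterion. A bounded complex $M$ of finitely generated graded projective KLR modules defines a $1$-morphism $E_M$ of $K^b(\U)$. We call a family $(\Delta_j)$ of such complexes \emph{admissible} if each $\Ext^*(\Delta_j,\Delta_j)$ is a polynomial ring in one variable and certain overlap complexes are acyclic. See Definition \ref{df:adm} for the details.

\begin{thm}\label{thm:crit}
Let $J$ be any $\pi$-system and let $\Delta_j$ have weight $\beta_j$. The assignment $E_j\mapsto E_{\Delta_j}$ extends to a restriction functor if and only if $(\Delta_j)$ is admissible.
\end{thm}

One might hope that Theorem \ref{thm:main}$(a)$ holds for every $\pi$-system. It does not.

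\begin{thm}\label{thm:sharp}
Let $J$ be a $\pi$-system such that $\g_J$ is finite dimensional. A restriction functor $\U_J\to K^b(\U)$ exists if and only if $J$ is of Levi type.
\end{thm}

For instance, there is none for $4A_1\subset D_4$ or $A_2\subset G_2$. When $\g_J$ is infinite dimensional, a restriction functor may exist although $J$ is not of Levi type (Example \ref{ex:wild}). In that case we have Theorem \ref{thm:crit}, but no description of the possible $J$ in terms of roots alone.

Let us compare these results with earlier work. Maksimau \cite{Mak} proved Theorem \ref{thm:KLR} and a version of Theorem \ref{thm:main}$(b)$ for certain contractions of edges of a quiver, including the basic example. See also \cite{RW}. His isomorphism is developed further in \cite{MaT,Qin}, and the corresponding embeddings of quantum groups are constructed in \cite{Li}. The closest results that we know are those of McNamara--Tingley and McNamara. The paper \cite{MT} proves Theorem \ref{thm:KLR}, in the form of Proposition \ref{prop:end}, in finite type, and in symmetric affine type with geometric parameters in characteristic zero. The paper \cite{McN} introduces restriction on the homotopy category and constructs it in the simply laced cases among these. Theorems \ref{thm:main} and \ref{thm:KLR} remove the hypotheses on the type, the field and the parameters. Actions of KLR algebras on convolution products are also constructed in \cite{KP}, starting from a given duality datum.

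The main point is to prove the relations between $E_{\Delta_j}$ and the adjoint of $E_{\Delta_k}$. The paper \cite{McN} uses Rickard complexes and computations in rank two. Instead, we filter the $2$-morphisms of $\U$ by the number of through strands. The intermediate layers are overlap complexes, so only the top and the bottom layer matter. The scalars in the bottom layer are then forced to be nonzero because our complexes are bounded. We rely on the basis theorem for $\U$ \cite{KL3,We} and, for the existence of the $\Delta_j$, on the reflection functors of \cite{KKOP,Mu2}.

Section \ref{sec:KLR} deals with KLR algebras. It proves Theorem \ref{thm:KLR} up to the nonvanishing of some scalars. Section \ref{sec:cat} establishes this nonvanishing and proves Theorems \ref{thm:crit} and \ref{thm:main}. Appendix \ref{app} proves Theorem \ref{thm:sharp}.

\section{KLR algebras}\label{sec:KLR}

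All modules are graded, and $\Hom$ includes maps of all degrees. We suppress grading shifts of objects. For complexes, $\Hom^\bullet$ is the Hom complex and $\Ext^*$ is its cohomology. We use the usual sign rule.

\subsection{Kac--Moody algebras and KLR algebras}

Let $\alpha_i$, $i\in I$, be the simple roots of $\g$, with $I$ finite. We assume that they are linearly independent and that $X$ contains fundamental weights. We normalize the invariant form so that $d_i=(\alpha_i,\alpha_i)/2$ is a positive integer. Put $Q^+=\sum\mathbb N\alpha_i$. Let $|\alpha|$ be the height of $\alpha\in Q^+$, and let $I^\alpha$ be the set of words of weight $\alpha$.

A choice of \emph{parameters} is a family of polynomials $Q_{ii'}(u,v)=Q_{i'i}(v,u)$ with $Q_{ii}=0$. For $i\ne i'$ we require that $Q_{ii'}(1,0)\neq0$ and that $Q_{ii'}$ is homogeneous of degree $-2(\alpha_i,\alpha_{i'})$, where $\deg u=2d_i$ and $\deg v=2d_{i'}$.

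The KLR algebra $R_\alpha$ is generated by orthogonal idempotents $e(\ui)$, $\ui\in I^\alpha$, with sum $1$, by elements $x_r$ that commute with them and with each other, and by elements $\tau_r$ with $\tau_re(\ui)=e(s_r\ui)\tau_r$. Generators on disjoint sets of strands commute, and
\begin{gather}
(\tau_rx_{r+1}-x_r\tau_r)e(\ui)=(x_{r+1}\tau_r-\tau_rx_r)e(\ui)=\delta_{i_r,i_{r+1}}e(\ui),\label{eq:dot}\\
\tau_r^2e(\ui)=Q_{i_ri_{r+1}}(x_r,x_{r+1})e(\ui),\label{eq:quad}\\
\begin{split}
(\tau_{r+1}\tau_r\tau_{r+1}&-\tau_r\tau_{r+1}\tau_r)e(\ui)\\
&=\delta_{i_r,i_{r+2}}\frac{Q_{i_ri_{r+1}}(x_r,x_{r+1})-Q_{i_ri_{r+1}}(x_{r+2},x_{r+1})}{x_r-x_{r+2}}e(\ui).
\end{split}\label{eq:braid}
\end{gather}
The degrees of $x_re(\ui)$ and $\tau_re(\ui)$ are $2d_{i_r}$ and $-(\alpha_{i_r},\alpha_{i_{r+1}})$.

Put $P_\ui=R_\alpha e(\ui)$. The anti-involution fixing the generators identifies $\Hom(P_\ui,P_{\ui'})$ with $e(\ui')R_\alpha e(\ui)$. A \emph{word of} $M$ is a word $\ui$ with $e(\ui)M\ne0$. Let $e(\gamma,*)$, resp.\ $e(*,\gamma)$, be the sum of the $e(\ui)$ such that $\ui$ has a prefix, resp.\ a suffix, of weight $\gamma$. We write $M\circ B$ for the convolution of modules and $f\otimes g$ for the convolution of maps. We need the following standard facts, see \cite{KL,Ro} and \cite[Thm.~2.2]{LV}.

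\begin{itemize}
\item[(K1)] For any choice of reduced expressions, the elements $\tau_wx^{\ua}e(\ui)$ form a basis of $R_\alpha$. So convolution is exact, restriction preserves projectives, and the words of $M\circ B$ are the shuffles of the words of $M$ and $B$.
\item[(K2)] (Mackey filtration.) The module $e(\beta,*)(M\circ B)$ has a filtration, natural in $M$ and $B$, with one layer for each $\gamma\in Q^+$. This layer is induced from $e(\gamma,*)M\boxtimes e(\beta-\gamma,*)B$ by grouping the two prefixes and the two suffixes. The layer $\gamma=\beta$ is a submodule and the layer $\gamma=0$ is a quotient.
\item[(K3)] If $A$ and $B$ are finite dimensional, then $A\circ B$ is coinduced from $B\boxtimes A$.
\end{itemize}
A finitely generated module has finite dimensional quotients that agree with it up to any given degree. We use this to reduce some statements to the finite dimensional case.

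\subsection{Root modules}

Let ${}^iR_\alpha$ and $R^i_\alpha$ be the quotients of $R_\alpha$ by the ideals generated by $e(\alpha_i,*)$ and $e(*,\alpha_i)$. We quote the following theorem.

\begin{thm}[\cite{Mu2}, \cite{KKOP}]\label{thm:refl}
For each $i\in I$ there are $\Bbbk$-linear equivalences $\mathcal S$ from finitely generated graded ${}^iR_\alpha$-modules to finitely generated graded $R^i_{s_i\alpha}$-modules. They commute with the grading shift, satisfy $\mathcal S(M\circ N)\simeq\mathcal SM\circ\mathcal SN$, and categorify a Lusztig symmetry at $i$.
\end{thm}

It is equivalent to state this for finite dimensional modules, since a finitely generated module is the graded inverse limit of its finite dimensional quotients. We use the compatibility with $\circ$ only for simple modules.

The next lemma is essentially known. The map $\rho$ in its proof comes from \cite{KK,Ve}; see also \cite{Mu1}.

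\begin{lem}\label{lem:ext}
Let $A$ be ${}^iR_\alpha$ or $R^i_\alpha$. For finitely generated $A$-modules, the Ext groups over $A$ and over $R_\alpha$ agree. Such a module has finite projective dimension over $A$ if and only if it has finite projective dimension over $R_\alpha$.
\end{lem}

\begin{proof}
By symmetry we take $A={}^iR_\alpha$. For each word $\ui$ we construct an $A$-module $V_\ui$ with a finite resolution that starts with $P_\ui$ and whose other terms are sums of modules $P_{\ui'}$ with $\ui'$ beginning with $i$. Then $\Ext^*_{R_\alpha}(V_\ui,M)=e(\ui)M$ for each $A$-module $M$. Thus $V_\ui=Ae(\ui)$. So the projective $A$-modules have finite projective dimension over $R_\alpha$ and are acyclic for $\Hom_{R_\alpha}(-,M)$. This implies the lemma.

We start with $V_\emptyset=\Bbbk$. Let $V=V_\ui$, with $\ui$ of length $n$. For $i'\neq i$ we take $V_{\ui i'}=V\circ P_{i'}$. By (K2) we have $e(\alpha_i,*)(V\circ P_i)\simeq P_i\boxtimes V$. This gives a natural map $\rho\colon P_i\circ V\to V\circ P_i$ whose cokernel is killed by $e(\alpha_i,*)$. If $\rho$ is injective, we take $V_{\ui i}=\operatorname{coker}\rho$, and a mapping cone gives the resolution.

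To prove the injectivity we may assume that $\dim V<\infty$. Then the source and the target of $\rho$ are free of the same finite rank over $\End(P_i)=\Bbbk[x]$. Consider the intertwiners $\varphi_r$, equal to $(x_r-x_{r+1})\tau_r+1$ if the two labels agree and to $\tau_r$ otherwise. They permute the variables, and $\varphi_r^2$ is $1$ or $Q(x_r,x_{r+1})$ respectively. For each word $\ua$, the element $\varphi_n\cdots\varphi_1\varphi_1\cdots\varphi_n$ acts on $e(\ua)V\otimes P_i$ by $\prod_{a_r\ne i}Q_{a_ri}(x_r,x)$, and this action factors through $e(\alpha_i,*)$. The $x_r$ are nilpotent on $V$, and $Q_{a_ri}(0,x)$ is a nonzero monomial. So a power of $x$ kills $\operatorname{coker}\rho$. Hence $\rho$ has full rank and is injective.
\end{proof}

For $\alpha\in Q^+\cap\ker\theta$, let $C_\alpha$ be the quotient of $R_\alpha$ by the ideal generated by the $e(\ui)$ with $\ui$ unordered. For convex orders of finite or affine type, and for those given by reduced words, the modules in the next proposition are studied in \cite{BKM,MT,Mu1}.

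\begin{prop}\label{prop:root}
Let $\beta$ be $\theta$-simple. Then $C_\beta$ has, up to shift, a unique indecomposable projective module $\Delta$. It has the following properties.

$(a)$ $\theta$ is negative on each proper nonempty prefix of each word of $\Delta$.

$(b)$ The minimal projective resolution of $\Delta$ over $R_\beta$ is finite. Its terms in nonzero degrees are summands of sums of modules $P_\ui$ with $\ui$ unordered.

$(c)$ $\Ext^*_{R_\beta}(\Delta,\Delta)=\End(\Delta)=\Bbbk[z]$, where $\deg z=(\beta,\beta)$.
\end{prop}

\begin{proof}
For a simple $R_\beta$-module $L$, let $m_\theta(L)$ be the maximum of $\theta$ on the proper nonempty prefixes of its words. Then $L$ is a $C_\beta$-module if and only if $m_\theta(L)\leqslant0$. We prove the following claims by induction on $|\beta|$, for all $\theta$ at once:
\begin{itemize}
\item $C_\beta$ is graded Morita equivalent to $\Bbbk[z]$, with $\deg z=(\beta,\beta)$;
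\item its simple module $L_0$ satisfies $m_\theta(L_0)<0$;
\item $\Delta$ has finite projective dimension over $R_\beta$, and $\Ext^{>0}_{R_\beta}(\Delta,L_0)=0$.
\end{itemize}
They give $(a)$, since $\Delta$ and $L_0$ have the same words. They give $(b)$, since every other simple module has an unordered word. Part $(c)$ then follows.

The claims are clear if $\beta$ is a simple root. Otherwise choose $i$ with $(\beta,\alpha_i)>0$. Then $\beta'=s_i\beta$ is a positive root of smaller height. We have $\theta(\alpha_i)\ne0$, because $\beta=\beta'+\alpha_i+\dots+\alpha_i$ is $\theta$-simple. Put $\theta'=\theta s_i$. The reflection $s_i$ is a bijection between the positive roots in $\ker\theta$ and those in $\ker\theta'$. So $\beta'$ is $\theta'$-simple. We show that the claims for $(\beta,\theta)$ and for $(\beta',\theta')$ are equivalent. For this we may exchange the two pairs and assume that $\theta(\alpha_i)>0$. Then $C_\beta$ is a quotient of ${}^iR_\beta$, and $C_{\beta'}$, defined with $\theta'$, is a quotient of $R^i_{\beta'}$.

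Let $L$ be a simple ${}^iR_\beta$-module with $m_\theta(L)\geqslant0$. Let $\gamma$ be the weight of a prefix at which the maximum is attained, and let $M\boxtimes N$ be a simple submodule of $e(\gamma,*)L$. No word of $M$ begins with $i$. The same holds for $N$, by the maximality of $\theta(\gamma)$. So the surjection $M\circ N\to L$ gives a surjection $\mathcal SM\circ\mathcal SN\to\mathcal SL$. Hence $m_{\theta'}(\mathcal SL)\geqslant\theta'(s_i\gamma)=m_\theta(L)$. The mirror argument applies to $\mathcal S^{-1}$. Thus $m_\theta(L)=m_{\theta'}(\mathcal SL)$ whenever one of these numbers is nonnegative. (Compare the use of Saito reflections in \cite{TW}.)

A module factors through $C_\beta$ if and only if all its simple subquotients do. So $\mathcal S$ restricts to an equivalence between $C_\beta$-modules and $C_{\beta'}$-modules. This transfers the first two claims. Lemma \ref{lem:ext} transfers the third.
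\end{proof}

We call $\Delta$ the \emph{root module} of $(\beta,\theta)$, and we identify it with its minimal resolution.

\subsection{Admissible families}

Let $\K_\alpha$ be the category of bounded complexes of finitely generated projective $R_\alpha$-modules. For $N\in\K_\beta$ put $N^*=\Hom^\bullet(N,R_\beta)$. For $M\in\K_\alpha$ and $0\neq\gamma\in Q^+$ we define the \emph{overlap complexes}
$$
O_\gamma(N,M)=N^*e(\gamma,*)\otimes_{R_\gamma}e(\gamma,*)M,\qquad
O'_\gamma(N,M)=N^*e(*,\gamma)\otimes_{R_\gamma}e(*,\gamma)M .
$$
If $\alpha=\beta=\gamma$, both are equal to $\Hom^\bullet(N,M)$.

\begin{df}\label{df:adm}
Let $J$ be a $\pi$-system. A family $\Delta_j\in\K_{\beta_j}$, $j\in J$, is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $\Ext^*(\Delta_j,\Delta_j)=\Bbbk[z]$, where $z$ has cohomological degree $0$ and degree $(\beta_j,\beta_j)$.
\item[(A2)] $O_\gamma(\Delta_j,\Delta_k)$ and $O'_\gamma(\Delta_j,\Delta_k)$ are acyclic, unless $j=k$ and $\gamma=\beta_j$.
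\end{itemize}
\end{df}

\begin{lem}\label{lem:adm}
$(a)$ The complex $O_\gamma(N,M)$ is acyclic if $e(\gamma,*)M$ or $e(*,\gamma)N$ is acyclic. The complex $O'_\gamma(N,M)$ is acyclic if $e(*,\gamma)M$ or $e(\gamma,*)N$ is acyclic.

$(b)$ The root modules of a set of $\theta$-simple roots form an admissible family.
\end{lem}

\begin{proof}
$(a)$ By symmetry we consider $O_\gamma$. Both tensor factors are bounded complexes of projective $R_\gamma$-modules, so it suffices that one of them is acyclic. Suppose that $e(*,\gamma)N$ is acyclic. Then it is contractible over $R_{\beta-\gamma}\otimes R_\gamma$. By (K3), the complex $\Hom^\bullet(N,A\circ B)$ is acyclic for all finite dimensional $A$ and $B$ of weights $\gamma$ and $\beta-\gamma$. By approximation, so is $\Hom^\bullet(N,R_\gamma\circ R_{\beta-\gamma})=N^*e(\gamma,*)$.

$(b)$ Condition (A1) is Proposition \ref{prop:root}$(c)$. Suppose that $\gamma\ne0$ is the weight of a prefix of a word of $\Delta_k$ and of a suffix of a word of $\Delta_j$. Then $0\leqslant\theta(\gamma)\leqslant0$. So $\beta_j=\gamma=\beta_k$ by Proposition \ref{prop:root}$(a)$. Now $(a)$ gives (A2).
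\end{proof}

\subsection{The endomorphism algebra}

Fix an admissible family. For $\uj\in J^n$ put $\Delta_\uj=\Delta_{j_1}\circ\dots\circ\Delta_{j_n}$, and let $z_r$ be the action of $z$ on the $r$th factor. As in \cite{BKM,MT}, we obtain the crossings from the Mackey filtration.

For a bounded complex $B$ of projectives, put $r_jB=\Hom^\bullet_{R_{\beta_j}}(\Delta_j,e(\beta_j,*)B)$. We have an adjunction $\Hom^\bullet(\Delta_j\circ A,B)\simeq\Hom^\bullet(A,r_jB)$, written $g\mapsto g^\sharp$. By (K2), the complex $r_j(M\circ B)$ is filtered. The layer $\gamma=0$ gives a natural surjection
$$
\pi_{M,B}\colon r_j(M\circ B)\to M\circ r_jB .
$$
It kills the shuffles in which a strand of $M$ ends in one of the first $|\beta_j|$ positions. In particular, we have
\begin{equation}\label{eq:trans}
\pi_{M\circ M',B}=(1\otimes\pi_{M',B})\,\pi_{M,M'\circ B}.
\end{equation}
A layer with $\gamma\neq0$ is induced from $O_\gamma(\Delta_j,M)\otimes_{R_{\beta_j-\gamma}}e(\beta_j-\gamma,*)B$. So it is acyclic if $O_\gamma(\Delta_j,M)$ is. Thus (A1) and (A2) give an exact triangle
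\begin{equation}\label{eq:tri}
\delta_{jk}\,\Bbbk[z]\otimes B\longrightarrow r_j(\Delta_k\circ B)\xrightarrow{\ \pi\ }\Delta_k\circ r_jB\longrightarrow
\end{equation}
whose first map has components $(z^a\otimes1_B)^\sharp$.

For $A$ and $A'$ of the same weight, composition with $\pi_{A',\Delta_j}$ gives a surjective chain map
$$
\symb\colon\Hom^\bullet(\Delta_j\circ A,A'\circ\Delta_j)\to\Hom^\bullet(A,A')\otimes\End^\bullet(\Delta_j),
$$
which we call the \emph{symbol}. It is natural in $A$, in $A'$ and in both copies of $\Delta_j$. It has the following termwise description. Let $\chi$ denote the diagram that crosses two blocks of strands. Then $\symb(\chi)=\pm1\otimes1$, and the kernel of the symbol is spanned by the maps
\begin{equation}\label{eq:lower}
(g\otimes g')(1_{\uc}\otimes\chi\otimes1_{\uc'})(f\otimes f'),\qquad\uc\neq\emptyset .
\end{equation}
We call these maps \emph{lower terms}.

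Take $A=A'=\Delta_k$. By \eqref{eq:tri}, the kernel of the symbol has cohomology $\delta_{jk}\Bbbk[z_1,z_2]$, in cohomological degree $0$. So $1\otimes1$ lifts to a chain map
$$
\tau_{jk}\colon\Delta_j\circ\Delta_k\to\Delta_k\circ\Delta_j,\qquad \symb(\tau_{jk})=1\otimes1,\qquad\deg\tau_{jk}=-(\beta_j,\beta_k).
$$
We write $\tau_r$ for its action on the factors $r$ and $r+1$ of $\Delta_\uj$. Relations between chain maps are understood up to homotopy.

\begin{lem}\label{lem:basis}
$(a)$ The space $\Ext^*(\Delta_\uj,\Delta_{\uj'})$ is concentrated in cohomological degree $0$. For suitable reduced expressions, it has the basis $\{\tau_wz^{\ua};\ w(\uj)=\uj',\ \ua\in\mathbb N^n\}$.

$(b)$ There are scalars $c_j$ and homogeneous polynomials $Q^J_{jk}(u,v)=Q^J_{kj}(v,u)$, with $Q^J_{jj}=0$, such that on $\Delta_j\circ\Delta_k$ we have
$$
\tau z_2-z_1\tau=z_2\tau-\tau z_1=\delta_{jk}c_j,\qquad\tau^2=Q^J_{jk}(z_1,z_2).
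$$
\end{lem}

\begin{proof}
$(a)$ For each $g\colon\Delta_j\circ A\to B$ we have
\begin{equation}\label{eq:key}
\pi_{\Delta_k,B}\big((1\otimes g)(\tau_{jk}\otimes1_A)\big)^\sharp=1\otimes g^\sharp .
\end{equation}
Indeed, by naturality we may take $g=1$. Then the formula holds because $\tau_{jk}$ has symbol $1\otimes1$ and $\pi$ kills the lower terms.

Let $\uj'\setminus p$ be the word $\uj'$ without its $p$th letter. For $j'_p=j$ and $a\geqslant0$, consider the map $\tau_{p-1}\cdots\tau_1z_1^a\colon\Delta_j\circ\Delta_{\uj'\setminus p}\to\Delta_{\uj'}$. We claim that the adjoint maps form a quasi-isomorphism $\bigoplus_{p,a}\Delta_{\uj'\setminus p}\to r_j\Delta_{\uj'}$. This follows by induction on the length of $\uj'$. The summands with $p=1$ give the first term of \eqref{eq:tri}. By \eqref{eq:key} and induction, the others map quasi-isomorphically to the third term.

Hence $\Ext^*(\Delta_j\circ A,\Delta_{\uj'})$ has the basis
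\begin{equation}\label{eq:rec}
\tau_{p-1}\cdots\tau_1(z^a\otimes g),
\end{equation}
where $g$ runs over a basis of $\Ext^*(A,\Delta_{\uj'\setminus p})$. Induction on the length of $\uj$ gives $(a)$.

$(b)$ The elements $\tau z_2-z_1\tau$ and $z_2\tau-\tau z_1$ have symbol zero. So they vanish if $j\ne k$. In that case $\tau^2$ is a polynomial in $z_1,z_2$ by $(a)$, and computing $\tau^3$ in two ways gives $Q^J_{jk}(u,v)=Q^J_{kj}(v,u)$. If $j=k$, the two elements are polynomials of degree zero, say $c$ and $c'$. We have $\tau^2=0$ by $(a)$, for degree reasons. Finally, $0=\tau^2z_2=(c-c')\tau$, so $c=c'$.
\end{proof}

\begin{lem}\label{lem:nonzero}
We have $c_j\neq0$, and $Q^J_{jk}(1,0)\neq0$ for $j\neq k$.
\end{lem}

We prove this in Section \ref{subs:inv}. The proof does not use the rest of Section \ref{sec:KLR}. By the lemma, we may rescale each $z$ so that $c_j=1$, and $Q^J$ is a choice of parameters for $\g_J$.

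\begin{prop}\label{prop:end}
The maps $z_r$ and $\tau_r$ give an isomorphism $R_\nu(J)\simeq\End(\bigoplus_{\uj\in J^\nu}\Delta_\uj)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basis} and (K1), it remains to check \eqref{eq:braid} on $\Delta_j\circ\Delta_k\circ\Delta_l$. Let $D$ be the difference of its two sides.

We use the symbol with $A=\Delta_k\circ\Delta_l$. By \eqref{eq:trans} and \eqref{eq:key} we have $\symb(\tau_2\tau_1)=1\otimes1$. By naturality, $\tau_1\tau_2\tau_1$ and $\tau_2\tau_1\tau_2$ both have symbol $\tau_{kl}\otimes1$. The basis elements \eqref{eq:rec} with $p=3$ have the linearly independent symbols $g\otimes z^a$. Those with $p<3$ are sums of lower terms. Therefore $D=\sum_{w\neq w_0}\tau_wf_w$ for some polynomials $f_w$, where $w_0$ is the longest element of $\mathfrak S_3$.

Put $T=\tau_2\tau_1\tau_2-\tau_1\tau_2\tau_1$. Relation \eqref{eq:dot} gives
$$
Tz_2=z_2T,\qquad Tz_1-z_3T=z_1T-Tz_3=\delta_{jl}(\tau_1^2-\tau_2^2).
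$$
With \eqref{eq:quad}, this yields $Dz_r=z_{w_0(r)}D$ for all $r$. Suppose that $D\ne0$, and choose $w$ of maximal length with $f_w\ne0$. Comparing the coefficients of $\tau_w$, we get $f_wz_r=f_wz_{w^{-1}w_0(r)}$ for all $r$. So $w=w_0$, a contradiction.
\end{proof}

\subsection{Balanced KLR algebras}\label{subs:iso}

Assume that each $\beta_j$ is $\theta$-simple, and let $\Delta_j$ be its root module. Choose a word $\ui_j$ of $\Delta_j$ and a primitive homogeneous idempotent $\bfe_j\in e(\ui_j)R_{\beta_j}e(\ui_j)$ with $\Delta_j=C_{\beta_j}\bfe_j$. Put
$$
\bfe_\uj=\bfe_{j_1}\otimes\dots\otimes\bfe_{j_n},\qquad\bfe=\sum_{\uj\in J^\nu}\bfe_\uj .
$$
The $\bfe_\uj$ are orthogonal. Indeed, by Proposition \ref{prop:root}$(a)$, one recovers $\uj$ from the word $\ui_{j_1}\cdots\ui_{j_n}$ by cutting it at the prefixes on which $\theta$ vanishes. We have $S_\nu=\bfe C_{\overline\nu}\bfe$.

\begin{proof}[Proof of Theorem \ref{thm:KLR}]
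A prefix of a shuffle is a shuffle of prefixes. So $\Delta_\uj$ is a $C_{\overline\nu}$-module. The restriction of a $C_{\overline\nu}$-module $V$ to $\bigotimes_rR_{\beta_{j_r}}$ factors through $\bigotimes_rC_{\beta_{j_r}}$. Hence $\Hom(\Delta_\uj,V)=\bfe_\uj V$, that is, $\Delta_\uj\simeq C_{\overline\nu}\bfe_\uj$. By Lemma \ref{lem:adm}$(b)$ and Proposition \ref{prop:end}, we get $S_\nu\simeq R_\nu(J)^{\rm op}\simeq R_\nu(J)$.
\end{proof}

\begin{ex}
In the doubled quiver of \cite{Mak}, let $\theta$ take the values $0,-1,1$ on the vertices $i^0,i^1,i^2$. The roots $\alpha_{i^0}$ and $\alpha_{i^1}+\alpha_{i^2}$ are $\theta$-simple, with idempotents $e(i^0)$ and $e(i^1,i^2)$. So $S_\nu$ is the balanced KLR algebra of that paper.
\end{ex}

\section{Categorical representations}\label{sec:cat}

\subsection{The Kac--Moody $2$-category}

We use Rouquier's presentation \cite{Ro,Br1}, and we write $\otimes$ for the horizontal composition of $2$-morphisms. The $1$-morphisms of $\U$ are generated by $E_i1_\lambda\colon\lambda\to\lambda+\alpha_i$ and $F_i1_\lambda\colon\lambda\to\lambda-\alpha_i$. There are $2$-morphisms $x\colon E_i\to E_i$ and $\tau\colon E_iE_{i'}\to E_{i'}E_i$ that satisfy the KLR relations, and a unit and counit of adjunction $\eta\colon1_\lambda\to F_iE_i1_\lambda$ and $\varepsilon\colon E_iF_i1_\lambda\to1_\lambda$. The \emph{mate} of $\tau$ is
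$$
\sigma=(1\otimes1\otimes\varepsilon)(1\otimes\tau\otimes1)(\eta\otimes1\otimes1)\colon E_{i'}F_i\to F_iE_{i'} .
$$
With $\ell=\langle\alpha_i^\vee,\lambda\rangle$, one inverts the following maps:
\begin{equation}\label{eq:inv}
\begin{aligned}
\sigma&\colon E_{i'}F_i1_\lambda\to F_iE_{i'}1_\lambda&&\text{if }i\ne i',\\
\big(\sigma,\ \varepsilon(x^r\otimes1)\big)_{0\leqslant r<\ell}&\colon E_iF_i1_\lambda\to F_iE_i1_\lambda\oplus1_\lambda^{\oplus\ell}&&\text{if }\ell\geqslant0,\\
\big(\sigma,\ (1\otimes x^r)\eta\big)_{0\leqslant r<-\ell}&\colon E_iF_i1_\lambda\oplus1_\lambda^{\oplus-\ell}\to F_iE_i1_\lambda&&\text{if }\ell\leqslant0.
\end{aligned}
\end{equation}
The $2$-category $\U_J$ has the same presentation, with $\beta_j$ in place of $\alpha_i$. A \emph{signed word} is a product of the $E_i$ and $F_i$. We quote two results about $\U$.

\begin{itemize}
\item[(U1)] \cite{Br1,BHLW} The $1$-morphism $F_i$ is also left adjoint to $E_i$, with a unit $\eta'\colon1_\lambda\to E_iF_i1_\lambda$. This adjunction can be chosen so that the left and right duals of each $2$-morphism $f$ agree. We denote them by $f^\vee$.
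\item[(U2)] \cite{KL3}, \cite[Thm.~A]{We} The ring $\Pi=\End(1_\lambda)$ is a polynomial ring with generators of degrees $2d_ir$, for $i\in I$ and $r\geqslant1$. Let $Y1_\lambda$ and $Y'1_\lambda$ be signed words. For each matching of their letters that respects labels and orientations, choose a \emph{minimal} diagram, that is, one in which no strand crosses itself and no two strands cross twice. Choose also a point on each strand. These diagrams, with arbitrary numbers of dots at the chosen points, form a $\Pi$-basis of $\Hom(Y1_\lambda,Y'1_\lambda)$.
\end{itemize}

In \cite{We} the $d_i$ are assumed to be invertible. The general case follows by base change. Indeed, the spanning argument of \cite{KL3} works over the ring generated over $\mathbb Z$ by generic coefficients of the $Q_{ii'}$ and by the inverses of the $Q_{ii'}(1,0)$. The spanning set is independent over the fraction field of this ring. So it is a basis over the ring, and it remains one after any specialization.

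The rule $P_\ui\mapsto E_\ui=E_{i_1}\cdots E_{i_n}$ extends to a monoidal functor $M\mapsto E_M$ on the categories $\K_\beta$. Let $F_M$ be the termwise dual of $E_M$, so that $F_\ui=F_{i_n}\cdots F_{i_1}$. By (U1), the complex $F_M$ is left and right adjoint to $E_M$. For $M\in\K_\beta$, the maps $\eta\colon1_\lambda\to F_ME_M1_\lambda$, $\varepsilon\colon E_MF_M1_\lambda\to1_\lambda$ and $\eta'\colon1_\lambda\to E_MF_M1_\lambda$ are made of nested cups and caps. Their degrees are
\begin{equation}\label{eq:deg}
\deg\eta=\tfrac12(\beta,\beta)+(\lambda,\beta),\qquad\deg\varepsilon=\deg\eta'=\tfrac12(\beta,\beta)-(\lambda,\beta).
\end{equation}
By (U2) we have $\Hom^\bullet(E_N1_\lambda,E_M1_\lambda)=\Hom^\bullet(N,M)\otimes\Pi$.

\subsection{The filtration by through strands}

Let $\I_n$ be the span of the $2$-morphisms that factor through a signed word of length at most $n$. For a signed word $Z$ of length $n$ and a complex $C$, put
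$$
\oHom(Z,C)=\Hom^\bullet(Z,C)/\I_{n-1}(Z,C).
$$
In particular, $\oHom(1_\lambda,C)=\Hom^\bullet(1_\lambda,C)$, and $\oHom(Z,1_\lambda)=0$ if $Z$ is nonempty. By \eqref{eq:inv}, a crossing $\sigma$ between signed words of length $n$ is invertible modulo $\I_{n-1}$. It has degree zero. So in $\oHom(Z,C)$ we may reorder $Z$ into the form $F_\ub E_\ua$ or $E_\ua F_\ub$.

The next proof uses a triangular form of the basis (U2), in the spirit of \cite{Br2}.

\begin{lem}\label{lem:detect}
Let $C=C1_\lambda$ be a $1$-morphism of $K^b(\U)$.

$(a)$ If $\oHom(Z,C)$ is acyclic for all $Z$, then $C$ is contractible.

$(b)$ If $C=1_\lambda C1_\lambda$ and $\oHom(Z,C)$ is acyclic for all nonempty $Z$, then $\Hom^\bullet(1_\lambda,C)\otimes_\Pi\Bbbk$ has finite dimensional cohomology.
\end{lem}

\begin{proof}
We choose the basis diagrams in the form $upv$. Here $v\colon Y\to Z_v$ consists of dotted caps and of through strands that do not cross each other. The diagram $p$ consists of dotted through strands. The diagram $u$ consists of dotted cups and of through strands that do not cross each other. We fix minimal diagrams of each of the three kinds. Their composites are minimal.

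We claim that $\I_n$ is the $\Pi$-span of the basis elements with at most $n$ through strands. These elements lie in $\I_n$. For the converse, we use induction on $n$. Consider a composite of two basis elements through a signed word of length $n$. Either it lies in $\I_{n-1}$, or it has the form $(up')(pv)$. The map $p'p$ is a $\Pi$-combination of diagrams $p''$ and of elements of $\I_{n-1}$, and each $up''v$ is a basis element. This proves the claim.

Thus composition with $v$ gives an isomorphism of complexes
$$
\bigoplus_{v\colon Y\to Z_v,\ |Z_v|=n}\oHom(Z_v,C)\simeq\I_n(Y,C)/\I_{n-1}(Y,C).
$$
In case $(a)$, it follows that $\Hom^\bullet(Y,C)$ is acyclic for each signed word $Y$. Since $C$ is bounded, so is $\Hom^\bullet(C,C)$.

In case $(b)$, it follows in the same way that $\I_0(C,C)\to\Hom^\bullet(C,C)$ is a quasi-isomorphism. So $1_C$ is homotopic to a chain map whose components factor through finitely many copies of $1_\lambda$. Such a map acts on $\Hom^\bullet(1_\lambda,C)\otimes_\Pi\Bbbk$ with finite rank.
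\end{proof}

\begin{lem}\label{lem:layers}
Let $M\in\K_\alpha$, $N\in\K_\beta$ and $0\ne\gamma\in Q^+$. There are isomorphisms of complexes of $\Pi$-modules
\begin{align*}
O_\gamma(N,M)\otimes\Pi&\simeq\textstyle\bigoplus_{\ua,\ub}\oHom(F_\ub E_\ua1_\lambda,F_NE_M1_\lambda),\\
O'_\gamma(N,M)\otimes\Pi&\simeq\textstyle\bigoplus_{\ua,\ub}\oHom(E_\ua F_\ub1_\lambda,E_MF_N1_\lambda),
\end{align*}
where $\ua\in I^{\alpha-\gamma}$ and $\ub\in I^{\beta-\gamma}$. Up to constants independent of $\lambda$, their degrees are $(\lambda,\gamma)$ and $-(\lambda,\gamma)$.
\end{lem}

\begin{proof}
The complex $O_\gamma(N,M)$ is spanned by pairs of maps $f\colon N\to P_{\uc\ub}$ and $g\colon P_{\uc\ua}\to M$, with $\uc\in I^\gamma$. We send such a pair to
$$
F_\ub E_\ua\xrightarrow{1\otimes\eta\otimes1}F_\ub F_\uc E_\uc E_\ua\xrightarrow{f^\vee\otimes g}F_NE_M .
$$
Elements of $R_\gamma$ slide around the cups. So this map is well defined, and it is natural in $M$ and $N$. It suffices to prove that it is bijective when $M$ and $N$ are modules $P_\ui$.

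By (K1), the left side has the following $\Pi$-basis. The map $g$ is any reduced diagram with dots. The map $f$ is a reduced diagram in which the strands ending in $\uc$ carry no dots and do not cross each other. The images of these elements are minimal diagrams. There is one for each matching without caps and each distribution of dots. By (U2) and the claim in the proof of Lemma \ref{lem:detect}, they form a $\Pi$-basis of the right side.

The second isomorphism is constructed in the same way with $\eta'$, using (U1). The degrees follow from \eqref{eq:deg}.
\end{proof}

\subsection{The inversion relations}\label{subs:inv}

Fix an admissible family and put $\E_j=E_{\Delta_j}$, $\F_j=F_{\Delta_j}$. Let $\sigma_{jk}\colon\E_k\F_j\to\F_j\E_k$ be the mate of $\tau_{jk}$. It has degree zero by \eqref{eq:deg}.

\begin{lem}\label{lem:top}
The map $\oHom(Z,\sigma_{jk})$ is a quasi-isomorphism for each nonempty $Z$. If $j\ne k$, then $\sigma_{jk}$ is invertible in $K^b(\U)$.
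\end{lem}

\begin{proof}
Put $n=|\beta_j|+|\beta_k|$. If $|Z|>n$, both complexes are zero.

Let $|Z|=n$. The mate of a lower term \eqref{eq:lower} factors through a shorter signed word, because the strands $\uc$ become cups and the strands $\uc'$ become caps. So modulo $\I_{n-1}$, the chain map $\sigma_{jk}$ is the direct sum, over the terms $P$ of $\Delta_j$ and $P'$ of $\Delta_k$, of the mates $E_{P'}F_P\to F_PE_{P'}$ of $\pm\chi$. If $P$ and $P'$ are of the form $P_\ui$, this mate is a product of crossings $\sigma$. So it is invertible modulo $\I_{n-1}$. The same holds for direct summands, since $\chi$ is natural modulo lower terms. Hence $\oHom(Z,\sigma_{jk})$ is an isomorphism.

Let $0<|Z|<n$. We may take $Z=F_\ub E_\ua$, where $\ua$ and $\ub$ have weights $\beta_k-\gamma$ and $\beta_j-\gamma$ for some $\gamma\ne0$ in the root lattice. If $\gamma\notin Q^+$, there is no matching without caps, and both complexes are zero. Otherwise both are acyclic, by Lemma \ref{lem:layers} and (A2).

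If $j\ne k$, the empty word has the wrong weight. So Lemma \ref{lem:detect}$(a)$ applies to the cone of $\sigma_{jk}$.
\end{proof}

Now fix $j$ and $\lambda$. Put $d=(\beta_j,\beta_j)/2$ and $\ell=\langle\beta_j^\vee,\lambda\rangle$. For $m\geqslant0$ consider the bubble
$$
b_m=\varepsilon(z^m\otimes1)\eta'\in\Pi,\qquad\deg b_m=2d(m+1-\ell).
$$
For $\phi\in\End(\E_k\E_j1_{\lambda-\beta_j})$ put $\tr\phi=(1\otimes\varepsilon)(\phi\otimes1)(1\otimes\eta')\in\End(\E_k1_\lambda)=\Pi[z]$.

\begin{prop}\label{prop:sl2}
The last two maps in \eqref{eq:inv}, formed with $\E_j$, $\F_j$, $z$ and $\sigma_{jj}$, are invertible in $K^b(\U)$. If $\ell\geqslant1$, then $c_jb_{\ell-1}\in\Bbbk^\times$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:layers} and (A1), the complexes $\Hom^\bullet(1_\lambda,\E_j\F_j1_\lambda)$ and $\Hom^\bullet(1_\lambda,\F_j\E_j1_\lambda)$ are homotopy equivalent over $\Pi$ to $\Pi[z]$. The element $z^m$ corresponds to $(z^m\otimes1)\eta'$ and to $(1\otimes z^m)\eta$ respectively. By the definition of the mate, $\sigma_{jj}$ induces the $\Pi$-linear map
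$$
\kappa\colon\Pi[z]\to\Pi[z],\qquad\kappa(z^m)=\tr(\tau z_2^m).
$$
The element $\kappa(z^m)$ has degree $2d(m-\ell)$. Lemma \ref{lem:basis}$(b)$ gives
\begin{equation}\label{eq:curl}
\kappa(z^{m+1})=z\kappa(z^m)+c_jb_m .
\end{equation}

Let $\overline\kappa\colon\Bbbk[z]\to\Bbbk[z]$ be the reduction of $\kappa$ modulo the ideal $\Pi_+$ of elements of positive degree. For $m<\ell$ we have $\kappa(z^m)=0$ by degree. For $m\geqslant\ell$ we have $b_m\in\Pi_+$. So by \eqref{eq:curl} there is a single scalar $a$ such that
$$
\overline\kappa(z^m)=az^{m-\ell}\qquad\text{for all }m\geqslant\max(0,\ell).
$$
By Lemma \ref{lem:top}, we can apply Lemma \ref{lem:detect}$(b)$ to the cone of $\sigma_{jj}$. It shows that the kernel of $\overline\kappa$ is finite dimensional. Therefore $a\ne0$. If $\ell\geqslant1$, then \eqref{eq:curl} with $m=\ell-1$ gives $a=c_jb_{\ell-1}$. This proves the second assertion.

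By Lemmas \ref{lem:top} and \ref{lem:detect}$(a)$, it is enough to prove the first assertion after applying $\Hom^\bullet(1_\lambda,-)$. We then have a homogeneous map between free $\Pi$-modules that are bounded below. By Nakayama's lemma we may reduce it modulo $\Pi_+$.

If $\ell\leqslant0$, then $\overline\kappa$ is injective with image $z^{-\ell}\Bbbk[z]$, and the other components give $1,z,\dots,z^{-\ell-1}$. So the reduced map is bijective. If $\ell>0$, the map is
$$
z^m\mapsto\big(\overline\kappa(z^m),b_m,\dots,b_{m+\ell-1}\big)\in\Bbbk[z]\oplus\Bbbk^\ell .
$$
Modulo $\Pi_+$, the only nonzero bubble is $b_{\ell-1}$. So the $z^m$ with $m\geqslant\ell$ go to a basis of $\Bbbk[z]$, and those with $m<\ell$ go to a basis of $\Bbbk^\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nonzero}]
Proposition \ref{prop:sl2} with $\lambda=\beta_j$ gives $c_j\ne0$.

Let $k\ne j$. By adjunction, there is a unique map $\sigma'\colon\F_j\E_k\to\E_k\F_j$ such that $(\tau_{kj}\otimes1)(1\otimes\eta')=(1\otimes\sigma')(\eta'\otimes1)$. It is nonzero because $\tau_{kj}$ is, and it has degree zero. By Lemma \ref{lem:top}, adjunction and Lemma \ref{lem:basis}$(a)$, we have
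$$
\End(\F_j\E_k)\simeq\Hom(\E_k\F_j,\F_j\E_k)\simeq\Hom(\E_j\E_k,\E_k\E_j)=\tau_{jk}\Pi[z_1,z_2],
$$
and the identity goes to $\tau_{jk}$. So the degree zero part of $\End(\F_j\E_k)$ is $\Bbbk$. Thus $t=\sigma_{jk}\sigma'$ is a nonzero scalar.

Choose $\lambda$ such that $m=\langle\beta_j^\vee,\lambda+\beta_k\rangle-1$ is nonnegative. We have $(1\otimes\varepsilon)(\tau_{jk}\otimes1)=(\varepsilon\otimes1)(1\otimes\sigma_{jk})$. Hence
$$
\tr(\tau_{jk}z_1^m\tau_{kj})=t\,b'_m\otimes1_{\E_k},
$$
where $b'_m$ is the bubble at the weight $\lambda+\beta_k$. This is a nonzero scalar by Proposition \ref{prop:sl2}. On the other hand, write $Q^J_{jk}=\sum q_{rs}u^rv^s$. By Lemma \ref{lem:basis}$(b)$, the same trace equals $\sum q_{rs}z^sb_{m+r}$. In a term with $s>0$ the bubble has negative degree, so it vanishes. Thus some $q_{r0}$ is nonzero. By homogeneity, $Q^J_{jk}(1,0)\ne0$.
\end{proof}

\subsection{From $\g$-categorical representations to $\g_J$-categorical representations}

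\begin{proof}[Proof of Theorem \ref{thm:crit}]
Assume that the family is admissible. We send $E_j,F_j,x,\tau,\eta,\varepsilon$ to $\E_j,\F_j,z,\tau_{jk},\eta,\varepsilon$. The degrees agree by \eqref{eq:deg}. The KLR relations hold by Proposition \ref{prop:end}. The maps \eqref{eq:inv} are invertible by Lemma \ref{lem:top} and Proposition \ref{prop:sl2}. So we get a restriction functor.

Conversely, let $\Psi$ be a restriction functor with $\Psi(E_j)=E_{\Delta_j}=\E_j$. By uniqueness of adjoints, $\Psi(F_j)\simeq F_{\Delta_j}=\F_j$. By \eqref{eq:inv}, the complexes $\E_k\F_j1_\lambda$ and $\F_j\E_k1_\lambda$ are isomorphic up to summands $1_\lambda$. Let $p$ and $p'$ be the bigraded Poincar\'e series of the cohomology of $O_\gamma(\Delta_j,\Delta_k)$ and $O'_\gamma(\Delta_j,\Delta_k)$. They are Laurent series in the variable $q$ of the internal grading. The Poincar\'e series of $\Pi$ is independent of $\lambda$.

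Suppose that $j\neq k$ or $\gamma\neq\beta_j$. Then the signed words in Lemma \ref{lem:layers} are nonempty. That lemma gives $q^{(\lambda,\gamma)+c}p=q^{-(\lambda,\gamma)}p'$ for all $\lambda$, with $c$ independent of $\lambda$. Since $(\lambda,\gamma)$ is not constant, we get $p=p'=0$. This is (A2).

Suppose that $j=k$ and $\gamma=\beta_j$, so that $p=p'$. Take $\lambda=\beta_j$ and apply $\Hom^\bullet(1_\lambda,-)$ to \eqref{eq:inv}. We get $q^{-d}p=q^{3d}p+q^d+q^{-d}$, that is, $p=(1-q^{2d})^{-1}$. Let $z\in\End(\Delta_j)$ span the part of degree $2d$. For each $\lambda$, the element $\Psi(x)\in\End(\Delta_j)\otimes\Pi$ is a multiple of $z$ modulo $\Pi_+$. If $\langle\beta_j^\vee,\lambda\rangle<-r$, then $(1\otimes\Psi(x)^r)\eta$ is a split monomorphism. So it is nonzero modulo $\Pi_+$. Thus $z^r\neq0$ for all $r$, which gives (A1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
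Part $(a)$ follows from Lemma \ref{lem:adm}$(b)$ and Theorem \ref{thm:crit}. If $\C$ is abelian, the functors $E_i$ and $F_i$ are exact by (U1), so the action descends to $D^b(\C)$.

For $(b)$, put $\C'=\bigoplus_{\theta(\mu)=m}\C_\mu$. An unordered word $\ui$ of weight $\beta_j$ has a suffix on which $\theta$ is negative. So $E_\ui$ vanishes on $\C'$, and so does its adjoint $F_\ui$. By Proposition \ref{prop:root}$(b)$, the restrictions of $\E_j$ and $\F_j$ to $\C'$ are concentrated in cohomological degree $0$. Hence they preserve $\C'$.
\end{proof}

\begin{rk}
$(a)$ By Theorem \ref{thm:refl} and the proof of Proposition \ref{prop:root}, the class of a root module is obtained, up to a power of $q$, by applying Lusztig symmetries and their inverses to a Chevalley generator. At $q=1$ it is a root vector. So Theorem \ref{thm:main} does categorify the restriction from $\g$ to $\g_J$.

$(b)$ Complexes cannot be avoided in Theorem \ref{thm:main}$(a)$. Let $v$ be a highest weight vector of the adjoint representation of $\mathfrak{sl}_3$. In the cyclotomic categorification, $f_2f_1v$ and $f_1f_2v$ are classes of projective modules. Their Euler pairings with $[f_2,f_1]v$ are $1$ and $-1$. So no nonzero multiple of $[f_2,f_1]v$ is the class of a module.
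\end{rk}

\appendix
\section{Subalgebras that are not of Levi type}\label{app}

The obstruction appears in the Grothendieck group, at a root of unity. For a $\pi$-system $J$ of finite type put
$$
D_J(q)=\det\big([a_{jk}]_j\big)_{j,k\in J},\qquad[n]_j=\frac{q_j^n-q_j^{-n}}{q_j-q_j^{-1}},\qquad q_j=q^{(\beta_j,\beta_j)/2}.
$$
Let $\Sigma$ be an irreducible finite root system with highest root $\vartheta$ and dual Coxeter number $h^\vee$. Put $H(\Sigma)=h^\vee(\vartheta,\vartheta)/2$.

\begin{lem}\label{lem:det}
$(a)$ If $J$ is a base of $\Sigma$, the least $t\geqslant0$ with $D_J(e^{\sqrt{-1}\,t})=0$ is $\pi/H(\Sigma)$.

$(b)$ If $\Sigma'\subsetneq\Sigma$ is an irreducible root subsystem, then $H(\Sigma')<H(\Sigma)$.
\end{lem}

\begin{proof}
$(a)$ We may rescale the form so that the short roots have square length $2$. In types $ADE$, the determinant is the characteristic polynomial of the Dynkin graph evaluated at $q+q^{-1}$. The largest eigenvalue of this graph is $2\cos(\pi/h^\vee)$. In the other types, expansion along the multiple edge gives the following table, from which the claim follows.
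$$
\begin{array}{c|cccc}
&B_n&C_n&F_4&G_2\\\hline
D_J&q^{2n-1}+q^{1-2n}&q^{n+1}+q^{-n-1}&q^6-1+q^{-6}&q^4-1+q^{-4}\\
H&2(2n-1)&2(n+1)&18&12
\end{array}
$$

$(b)$ For $y$ in the span of $\Sigma$ we have the standard identity $\sum_{\alpha\in\Sigma}(\alpha,y)^2=2H(\Sigma)(y,y)$, and likewise for $\Sigma'$. Since $\Sigma$ is irreducible, some $y\in\Sigma'$ is not orthogonal to some root outside $\Sigma'$. Comparing the two identities for this $y$ gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
One implication is Theorem \ref{thm:main}. Assume that a restriction functor exists. The form is positive definite on the span of $J$. So the roots of $\g$ in this span are real and form a finite root system $\Sigma$. Let $\Sigma_J\subset\Sigma$ be the subsystem with base $J$. If $\Sigma_J=\Sigma$, then $J$ is of Levi type. Suppose that $\Sigma_J\neq\Sigma$. After replacing $J$ by its intersection with a suitable component of $\Sigma$, we may assume that $\Sigma$ is irreducible.

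By (U2) and \cite[Thms.~1.1, 1.2]{KL3}, the Grothendieck ring of $K^b(\U)$ is Lusztig's integral form $\dot U$ over $\mathbb Z[q^{\pm1}]$. So $\dot U$ contains elements $e_j1_\mu$ and $f_j1_\mu$ of weights $\pm\beta_j$ such that
\begin{equation}\label{eq:comm}
(e_jf_k-f_ke_j)1_\mu=\delta_{jk}[\langle\beta_j^\vee,\mu\rangle]_j1_\mu .
\end{equation}
A finite subgroup of the Weyl group is conjugate into a finite standard parabolic subgroup. Moreover, $\Sigma$ is cut out by a linear subspace. So some $w$ maps the positive roots of $\Sigma$ onto the positive roots supported on a subset $I'\subset I$. Applying the automorphism $T_w$ of $\dot U$ \cite[Ch.~41]{Lu}, we may assume that $\Sigma$ has base $\{\alpha_i;\ i\in I'\}$. The $\beta_j$ remain positive.

Choose a dominant weight $\Lambda$ that agrees with $\vartheta$ on the coroots of $\Sigma$. Let $V$ be the integral Weyl module of highest weight $\Lambda$. For $\alpha\in\mathbb Z\Sigma$ let $V_\alpha$ be its weight space of weight $\Lambda-\vartheta+\alpha$. These spaces are free, with the ranks of the weight spaces of the adjoint representation of type $\Sigma$. Consider the composite
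\begin{equation}\label{eq:comp}
\bigoplus_{j\in J}V_{\beta_j}\xrightarrow{(f_j)}V_0\xrightarrow{(e_j)}\bigoplus_{j\in J}V_{\beta_j}.
\end{equation}
All three modules have rank $|J|$. We claim that the determinant is $D_J(q)$.

The diagonal entries are $[2]_j$ by \eqref{eq:comm}. For $j\neq k$, the entry $e_jf_k=f_ke_j$ factors through $V_{\beta_j+\beta_k}$. If $a_{jk}=0$, this space is zero, since $\beta_j+\beta_k$ is conjugate to $\beta_j-\beta_k$. Otherwise it has rank one. Then the product of the entries $(j,k)$ and $(k,j)$ is
$$
(f_ke_k|_{V_{\beta_j}})(f_je_j|_{V_{\beta_k}})=[a_{kj}]_k[a_{jk}]_j ,
$$
by \eqref{eq:comm} and because $V_{\pm(\beta_j-\beta_k)}=0$. The Dynkin diagram of $J$ is a forest, so these data determine the determinant. This proves the claim.

The claim applies also to the Chevalley generators indexed by $I'$. For them, the first map in \eqref{eq:comp} is surjective. Indeed, $V$ is generated from its highest weight vector by the divided powers $f_i^{(n)}$, and only the $f_i$ with $i\in I'$ reach $V_0$ from a nonzero weight space. Specialize $q$ to $\zeta=e^{\pi\sqrt{-1}/H(\Sigma)}$. By Lemma \ref{lem:det}$(a)$, the second map now has a nonzero vector $v$ in its kernel. For weight reasons, all the other $e_i^{(n)}$ with $i\in I$ and $n\geqslant1$ also kill $v$.

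By the triangular decomposition, each element of $\dot U$ of weight $\beta_j$ kills $v$. So $e_jv=0$ for all $j\in J$, and $D_J(\zeta)=0$. But $D_J$ is the product of the determinants of the components of $\Sigma_J$. By Lemma \ref{lem:det}, none of them vanishes at $\zeta$. This is a contradiction.
\end{proof}

\begin{ex}\label{ex:wild}
Theorem \ref{thm:sharp} fails without the assumption on $\g_J$. Take the symmetric Cartan matrix of the cycle with vertices $1,2,3,4$ in which the edge between $1$ and $4$ is doubled. Consider the $\pi$-system
$$
\alpha_1+\alpha_2,\qquad\alpha_3+\alpha_2,\qquad\alpha_3+\alpha_4,\qquad\alpha_1+2\alpha_4 .
$$
It spans the root lattice, so it is not of Levi type. Apply Proposition \ref{prop:root} with a separate $\theta$ for each root. We get root modules whose only words are $12$, $32$, $34$ and $144$. The proper nonempty prefixes have weights $\alpha_1$, $\alpha_3$, $\alpha_1+\alpha_4$. The proper nonempty suffixes have weights $\alpha_2$, $\alpha_4$, $2\alpha_4$. These six weights and the four roots are pairwise distinct. So the family is admissible by Lemma \ref{lem:adm}$(a)$, and Theorem \ref{thm:crit} gives a restriction functor.
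\end{ex}

\end{document}
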